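\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\spow}[2]{\lfloor #1\rceil^{#2}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{#1}}:}

\title{\LARGE\bf Exact Ultimate Bounds and Optimal Gain Estimates for the\\ Barrier Function-Based Super-Twisting Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper studies the super-twisting controller whose gain is a barrier function of the output. The plant is of first order, its control coefficient is bounded below by $g>0$, and its disturbance has an unknown Lipschitz constant $M$. The smallest ultimate bounds of both states are determined for every barrier function and all values of the parameters. They are approached in a time that does not depend on the state at which the barrier is activated. We then find the smallest factor $C$ such that the integral gain is always ultimately bounded by $\max\{b^2,CM\}$, where $b^2>0$ is its minimum value. This factor is the same for all barrier functions: it equals $\max\{1,\,4/g,\,g_0/(g-g_0)\}$ if $g>g_0\approx0.657$, and it is infinite otherwise. In particular, the gain is never overestimated if and only if $g\ge4$. When $g$ is unknown, a change of the proportional gain removes the overestimation for all large $M$.
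\end{abstract}

\section{Introduction}

The super-twisting controller \cite{levant93} rejects Lipschitz matched disturbances exactly with a continuous control signal. Its integral gain has to exceed the Lipschitz constant $M$ of the disturbance. This constant is rarely known, and a gain much larger than $M$ amplifies chattering. Adaptive schemes therefore aim at a gain that is large enough and no larger. The classical ones are of three kinds:
\begin{enumerate}[label=(\roman*)]
\item the gain is computed from a filtered equivalent control \cite{utkin};
\item the gain is raised until sliding occurs \cite{negrete};
\item the gain is alternately raised and lowered \cite{shtessel}.
\end{enumerate}
Schemes in (i) need a filter tuned to the disturbance. In (ii) the gain cannot come back down. In (iii) the final accuracy depends on the unknown bound.

Barrier functions avoid these difficulties by letting the gain blow up as the output approaches a prescribed level $\eps$. They were used in \cite{obeid18} for first order sliding modes, where the ultimate gain is read off a scalar differential inequality. Obeid, Laghrouche, Fridman, Chitour and Harmouche \cite{source} extended the method to the super-twisting controller, with a Lipschitz control coefficient $\gamma(t)\in[g,G]$. Their theorem concerns one specific barrier function. It states that the output eventually remains in $(-\eps,\eps)$ and that the second state is ultimately bounded by some constant $\nu(M,G,g)$. It does not identify the best constant. The absence of overestimation is inferred there from the shape of the barrier function, without a comparison between the gain and $M$.

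Later work has widened the scope of the method. Chains of integrators are treated in \cite{laghrouche}. A higher order super-twisting controller with bounded gain is given in \cite{chitour} for constant $\gamma$. The final set is adjusted by signed powers in \cite{gonzalez}, and ultimate boundedness with nested semidefinite barriers is proved in \cite{vie}. Limit cycles caused by constant gains that are too small are studied in \cite{papageorgiou}. To our knowledge, neither the optimal ultimate bounds of the barrier super-twisting loop nor the amount by which it overestimates $M$ has been determined.

This paper answers both questions:
\begin{itemize}
\item The smallest ultimate bounds are found for every barrier function and all $M,g,G$, and they are approached in fixed time. Continuity of $\gamma$ is not needed, and $G$ may be infinite.
\item The optimal overestimation factor is found in closed form for every $g>0$. For $g\ge4$ it equals one, and the best constant in the theorem of \cite{source} is $\nu=\sqrt{\eps(M-b^2)_+}$, where $b$ is the minimum of the barrier function.
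\item The parameters for which an exact second order sliding mode is guaranteed are identified, up to the boundary case.
\item A modified proportional gain gives the factor one for all large $M$, without knowledge of $g$.
\end{itemize}

The proofs rely on majorant curves, which go back to Levant \cite{levant93,levant98}. For constant gains, such curves give geometric stability proofs \cite{behera} and the necessary and sufficient criterion of Seeber and Horn \cite{seeber}. Our constant $g_0$ comes from the same kind of constant-gain computation. A comparison of a modified algorithm with the classical one also appears in \cite{fomichev}. The main new ingredients are an inequality that pairs the points $s$ and $-s$ of a majorant curve (Lemma~\ref{lem:pair}), and a reduction of an arbitrary increasing gain to a suitably chosen constant one (Lemma~\ref{lem:freeze}).

Section~II formulates the problem, Section~III states the results, and Section~IV concludes. The proofs are in the appendices.

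We write $x_+=\max\{x,0\}$ and $\spow{x}{\alpha}=|x|^\alpha\operatorname{sign}(x)$, with $\operatorname{sign}(0)=[-1,1]$.

\section{Problem formulation}

Consider the system
\begin{equation}\label{eq:plant}
\dot s(t)=\gamma(t)\big(u(t)+\delta(t)\big),
\end{equation}
where $\gamma$ is measurable and locally bounded, $\delta$ is Lipschitz, and
\begin{equation}\label{eq:class}
0<g\le\gamma(t)\le G\le\infty,\qquad |\dot\delta(t)|\le M\qquad\text{for a.e. }t\ge0.
\end{equation}
The controller does not know $g$, $G$ or $M$. We set $1/G=0$ if $G=\infty$.

Fix $\eps>0$, and let $\bar t$ be the first time at which $|s|\le\eps/2$. For $t\ge\bar t$ the controller is
\begin{equation}\label{eq:control}
u=-\lambda(|s|)L(|s|)\spow{s}{1/2}+u_2,\qquad \dot u_2=-L(|s|)^2\spow{s}{0}.
\end{equation}
Here $L$ is a barrier function, as defined below, and $\lambda:[0,\eps)\to(0,\infty)$ is continuous and nondecreasing. For $t<\bar t$, the factors $\lambda(|s|)$ and $L(|s|)$ are replaced by $\lambda(\eps/2)$ and $l(t)=L_1t+L_0$, with $L_0,L_1>0$. The controller of \cite{source} has $\lambda\equiv1$. Its barrier function is scaled at time $\bar t$ according to $l(\bar t)$. Our statements refer to the function $L$ actually selected, by whatever rule.

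Put $\phi=u_2+\delta$ and $z(s)=\lambda(|s|)L(|s|)\spow{s}{1/2}$. For $t\ge\bar t$ the closed loop is
\begin{equation}\label{eq:loop}
\dot s=\gamma(t)\big(\phi-z(s)\big),\qquad \dot\phi\in-L(|s|)^2\spow{s}{0}+\dot\delta(t).
\end{equation}
Solutions of this inclusion exist locally \cite{filippov}, and the results hold for all of them. The problem is to find the smallest ultimate bounds of $|s|$, of $|\phi|$, and of the integral gain $L(|s|)^2$.

\subsection{Preliminaries}

\subsubsection{Barrier functions}

\begin{definition}
A barrier function is a continuous, strictly increasing function $L:[0,\eps)\to[0,\infty)$ with $L(r)\to\infty$ as $r\to\eps$. We write $b=L(0)$.
\end{definition}

The semidefinite case $b=0$ is allowed. The function used in \cite{source} is
\begin{equation}\label{eq:Lb}
L_b(r)=b\sqrt{\eps/(\eps-r)},\qquad b>0.
\end{equation}
Note that $z$ is always an odd increasing homeomorphism from $(-\eps,\eps)$ onto $\mathbb R$.

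\subsubsection{Worst-case curves}

Define $s_M\in[0,\eps)$ by $L(s_M)^2=\max\{b^2,M\}$. For $s\ne0$, the largest possible value of $\dot\phi/\gamma$ is
\begin{equation}\label{eq:f}
f(s)=\begin{cases}
(M+L(|s|)^2)/g,& s<0,\\
(M-L(s)^2)/g,& 0<s\le s_M,\\
-(L(s)^2-M)/G,& s>s_M.
\end{cases}
\end{equation}
For $\rho\in[s_M,\eps)$, let $p_\rho$ and $q_\rho$ be the solutions, lying above the graph of $z$, of
\begin{equation}\label{eq:pq}
\begin{aligned}
(p_\rho-z)\,p_\rho'&=f\quad\text{on }[-\rho,s_M],& p_\rho(-\rho)&=z(-\rho),\\
(q_\rho-z)\,q_\rho'&=f\quad\text{on }[s_M,\rho],& q_\rho(\rho)&=z(\rho).
\end{aligned}
\end{equation}
Their existence and uniqueness are proved in Appendix~\ref{app:curves}. If $G=\infty$, we take $q_\rho\equiv z(\rho)$. Set
\[
A(\rho)=p_\rho(s_M),\qquad B(\rho)=q_\rho(s_M).
\]
Thus $A(\rho)$ is the largest value of $\phi$ that a swing starting at $-\rho$ can build up, and $B(\rho)$ is the value needed to reach $+\rho$. Finally, let
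\begin{equation}\label{eq:star}
\rho^*=\max\{\rho\in[s_M,\eps):A(\rho)\ge B(\rho)\},\qquad \nu^*=A(\rho^*).
\end{equation}
By Lemma~\ref{lem:AB}, the maximum exists and $\nu^*=B(\rho^*)$.

\section{Main results}

\begin{theorem}\label{th:exact}
Let $L$ be any barrier function, and assume \eqref{eq:class}.
\begin{enumerate}[label=(\roman*)]
\item Every trajectory is defined for all $t\ge0$, the time $\bar t$ is finite, and $|s(t)|<\eps$ for $t\ge\bar t$.
\item For every $\eta>0$ there is $T$ such that
\[
|s(t)|\le\rho^*+\eta,\qquad|\phi(t)|\le\nu^*+\eta\qquad\text{for all }t\ge\bar t+T.
\]
The time $T$ depends only on $\eta,M,g,G,L,\lambda$ and the state at time $\bar t$. If $\lambda$ is bounded, it does not depend on that state.
\item If $G<\infty$, there are $\gamma,\delta$ satisfying \eqref{eq:class} and a trajectory with $\limsup_{t\to\infty}|s|=\rho^*$ and $\limsup_{t\to\infty}|\phi|=\nu^*$.
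\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:exact}. The smallest ultimate bound of the integral gain is therefore $L(\rho^*)^2$.

To compare it with $M$, let $\vartheta_0$ be the unique root in $(0,\pi/2)$ of $2\cos\vartheta=e^{-(\pi-\vartheta)\cot\vartheta}$, and put
\[
g_0=8\cos^2\vartheta_0\approx0.657,\qquad g_1=\frac{4g_0}{4-g_0}\approx0.786.
\]
Define
\begin{equation}\label{eq:C}
c(g)=\max\Big\{1,\frac4g\Big\},\qquad
C(g)=\begin{cases}
1,& g\ge4,\\
4/g,& g_1\le g<4,\\
g_0/(g-g_0),& g_0<g<g_1,\\
\infty,& g\le g_0.
\end{cases}
\end{equation}

\begin{theorem}\label{th:factor}
Let $\lambda\equiv1$, and let $L$ be any barrier function.
\begin{enumerate}[label=(\roman*)]
\item Let $g>g_0$, and define $\bar\rho$ by $L(\bar\rho)^2=\max\{b^2,C(g)M\}$. Then, for all $M$ and all $G\le\infty$,
\[
L(\rho^*)^2\le\max\{b^2,C(g)M\},\qquad \nu^*\le z(\bar\rho)\le\sqrt{\eps\,C(g)M}.
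\]
\item If $G=g$, then $L(\rho^*)^2\le\max\{b^2,c(g)M\}$ for all $g>0$ and all $M$.
\item For all $g>0$ and $G\le\infty$, one has $L(\rho^*)^2/M\to c(g)$ and $(\nu^*)^2/M\to\eps\,c(g)$ as $M\to\infty$.
\item Let $b>0$, $g>0$ and $0<C<C(g)$. Then $L(\rho^*)^2>\max\{b^2,CM\}$ for some $M$ and some finite $G$.
\end{enumerate}
\end{theorem}

Hence $C(g)$ is the optimal overestimation factor for each barrier function with $b>0$, and $c(g)$ is the optimal factor when $\gamma$ is constant. Since $\rho^*\ge s_M$ and $\nu^*\ge z(s_M)$, items (i) and (iii) give the following.

\begin{corollary}\label{cor:four}
Let $\lambda\equiv1$. For any barrier function and any $G$, the equality $L(\rho^*)^2=\max\{b^2,M\}$ holds for all $M$ if and only if $g\ge4$. In that case $\rho^*=s_M$ and $\nu^*=z(s_M)$.
\end{corollary}

The next result says when the sliding mode is exact.

\begin{theorem}\label{th:sliding}
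Let $\lambda\equiv1$. Suppose that
\begin{equation}\label{eq:sliding}
b^2>M\qquad\text{and}\qquad g\,b^2>g_0(b^2+M).
\end{equation}
Then $s(t)=\phi(t)=0$ for $t\ge\bar t+T$, where $T$ depends only on $M,g,G,L$. If one of the inequalities \eqref{eq:sliding} is strictly reversed, then $\rho^*>0$ for all large $G$.
\end{theorem}

A constant $\lambda$ is reduced to $\lambda\equiv1$ by using $\phi/\lambda$ and $t/\lambda$ as variables, which multiplies $\gamma$ by $\lambda^2$. If $g$ is known, $\lambda=2/\sqrt g$ is thus the smallest constant that excludes overestimation. If $g$ is unknown, one can let $\lambda$ tend to infinity, as slowly as desired.

\begin{theorem}\label{th:lambda}
Suppose that $\lambda(r)\to\infty$ as $r\to\eps$, and let $r_g=\inf\{r:g\lambda(r)^2\ge4\}$. Then, for all $g>0$, $G\le\infty$ and $M$,
\[
L(\rho^*)^2\le\max\{M,L(r_g)^2\}.
\]
On the other hand, for any $\lambda$, if $M>b^2$ and $g\lambda(s_M)^2<1$, then $L(\rho^*)^2>M$.
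\end{theorem}

For instance, if $b>0$, the choice $\lambda=L/b$ gives $L(\rho^*)^2\le\max\{M,b^2,4b^2/g\}$. The second assertion shows that no choice of $\lambda$ removes the dependence on $g$ altogether. Theorems~\ref{th:factor}--\ref{th:lambda} are proved in Appendix~\ref{app:factor}.

\subsection{Consequences and example}

In this subsection $\lambda\equiv1$ unless stated otherwise.

\emph{The gain follows the disturbance.} The proof of Theorem~\ref{th:exact}(ii) applies from any time at which $|s|<\eps$. So, for $g>g_0$ and any $M',\eta>0$, there is $T$ with the following property. If $t-T\ge\bar t$ and $|\dot\delta|\le M'$ on $[t-T,t]$, then $L(|s(t)|)^2\le\max\{b^2,C(g)M'\}+\eta$, however large the disturbance was before.

\emph{The barrier function \eqref{eq:Lb}.} Here $z^2=\eps(L_b^2-b^2)$. For $g>g_0$ and $M>0$, Theorem~\ref{th:factor} gives
\begin{equation}\label{eq:explicit}
\rho^*\le\eps\Big(1-\frac{b^2}{C(g)M}\Big)_+,\qquad \nu^*\le\sqrt{\eps\big(C(g)M-b^2\big)_+},
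\end{equation}
with equalities if $g\ge4$. In particular, $\nu^*$ has a bound independent of $b$. This matters because $b$ is produced by the reaching phase in \cite{source}. For $g<g_0$ and large $G$, no such bound exists in the class \eqref{eq:class}. Indeed, for $M=0$ one has $\nu^*>0$ by Theorem~\ref{th:sliding}, and \eqref{eq:pq} shows that $\nu^*$ is proportional to $b$.

\emph{Example.} The simulation in \cite{source} uses $\eps=0.1$, $\gamma=4+2\sin3t$ and, in its last stage, $\delta=30\sin5t$. Thus $g=2$, $M=150$ and $C(g)=2$. We obtain $\limsup L_b^2\le\max\{b^2,300\}$ and $\limsup|\phi|<5.5$. With $\lambda\equiv\sqrt2$, the first bound becomes $\max\{b^2,150\}$.

\section{Conclusion}

The smallest ultimate bounds of the barrier function-based super-twisting controller have been determined, together with the optimal factor by which its gain can exceed the disturbance bound. This factor depends only on $g$, and it equals one exactly when $g\ge4$.

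Two limits should be noted. For $g<4$, the exact bounds are given by the scalar equations \eqref{eq:pq} and \eqref{eq:star}; only the factor and the large-$M$ asymptotics are in closed form. Also, the optimality of $C(g)$ for $g<g_1$ is proved with a piecewise constant $\gamma$ and a large $G$. In that range we have not computed the best factor for a prescribed finite $G>g$. For $g\ge g_1$, optimality already holds with constant $\gamma$.

\appendices

\section{The worst-case curves}\label{app:curves}

Let $\zeta$ be continuous and monotone on $[\alpha,\beta]$. Let $h$ be bounded, measurable and a.e. positive. Consider the equation
\begin{equation}\label{eq:abel}
(p-\zeta)\,p'=h.
\end{equation}
A continuous function $P$ is a \emph{subsolution} if, on the open set $\{s\in(\alpha,\beta):P(s)>\zeta(s)\}$, it is locally Lipschitz and satisfies $(P-\zeta)P'\le h$ a.e. It is a \emph{supersolution} if it is nondecreasing, $P\ge\zeta$, and $(P-\zeta)P'\ge h$ a.e. A \emph{solution} is both.

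\begin{lemma}\label{lem:comp}
\begin{enumerate}[label=(\alph*)]
\item If $P$ is a subsolution and $Q$ is a supersolution, then $(P-Q)_+$ is nonincreasing.
\item There is a unique solution $p$ with $p(\alpha)=\zeta(\alpha)$, and it is strictly increasing.
\item Let $F(s)=\int_\alpha^sh$. Then $p\le\max\zeta+\sqrt{2F}$, and every supersolution satisfies $Q\ge\min\zeta+\sqrt{2F}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Where $P>Q$, one has $P'\le h/(P-\zeta)\le Q'$ a.e. The increments of the monotone function $Q$ dominate the integral of $Q'$. Hence $P-Q$ is nonincreasing on each component of $\{P>Q\}$.

(b) Uniqueness follows from (a). For existence we take $F$ as a new variable, as is classical for Li\'enard equations. Extend $Z=\zeta\circ F^{-1}$ by constants to a bounded continuous function on $\mathbb R$. By Peano's theorem, the problem
\[
\Psi'(y)=y-Z(\Psi(y)),\qquad\Psi(\zeta(\alpha))=0,
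\]
has a solution on $[\zeta(\alpha),\infty)$.

We claim that $\Psi'\ge0$. If $\zeta$ is nonincreasing, this follows from $Z\le\zeta(\alpha)$. Otherwise, suppose that $\Psi'(y_1)<0$, and let $y_0<y_1$ be the last zero of $\Psi'$ before $y_1$. Then $Z(\Psi(y_1))\le Z(\Psi(y_0))$, so $\Psi'(y_1)>\Psi'(y_0)=0$, a contradiction.

The equation also shows that $\Psi'$ vanishes on no interval and that $\Psi\to\infty$. Hence $p=\Psi^{-1}\circ F$ is continuous and strictly increasing, with $p-\zeta=\Psi'(p)\ge0$. It is locally Lipschitz where $p>\zeta$. Differentiating $\Psi(p)=F$ gives \eqref{eq:abel} a.e.

(c) The first function is a supersolution and the second is a subsolution. Apply (a).
\end{IEEEproof}

Lemma~\ref{lem:comp} with $(\zeta,h)=(z,f)$ defines $p_\rho$. For $G<\infty$, it defines $\sigma\mapsto q_\rho(-\sigma)$ on $[-\rho,-s_M]$, with $\zeta(\sigma)=z(-\sigma)$ and $h(\sigma)=-f(-\sigma)$. We call this the reflected equation. Put
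\[
I(\rho)=\int_{s_M}^\rho\big(L(r)^2-M\big)\,dr.
\]

\begin{lemma}\label{lem:AB}
The functions $A$ and $B$ are continuous and nondecreasing on $[s_M,\eps)$, the function $A$ is bounded, and
\begin{equation}\label{eq:B}
\sqrt{z(\rho)^2+2I(\rho)/G}\le B(\rho)\le z(\rho)+\sqrt{2I(\rho)/G}.
\end{equation}
The maximum in \eqref{eq:star} exists, and $A(\rho^*)=B(\rho^*)$.
\end{lemma}

\begin{IEEEproof}
For $\rho_1<\rho_2$, Lemma~\ref{lem:comp}(a),(c) give
\begin{align*}
0\le A(\rho_2)-A(\rho_1)&\le p_{\rho_2}(-\rho_1)-z(-\rho_1)\le\Big(2\int_{-\rho_2}^{-\rho_1}f\Big)^{1/2},\\
0\le B(\rho_2)-B(\rho_1)&\le q_{\rho_2}(\rho_1)-z(\rho_1)\le z(\rho_2)-z(\rho_1)+\Big(2\int_{\rho_1}^{\rho_2}|f|\Big)^{1/2}.
\end{align*}
This proves monotonicity, continuity and the upper bound in \eqref{eq:B}. The lower bound follows by integrating $-(q_\rho^2)'\ge2|f|$.

To bound $A$, choose $r_0\in(s_M,\eps)$ with $g\lambda(0)^2r_0\ge4(\eps-r_0)$, and let $v(r)=\sqrt{(\eps-r)/(\eps-r_0)}$. For $\rho>r_0$, define $Q(-r)=-z(r)(1-v(r))$ for $r\in[r_0,\rho]$. This function is nondecreasing in $s=-r$ and lies above $z$. At a.e. point $s=-r$,
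\[
(Q-z)Q'\ge z(r)^2v|v'|=\frac{z(r)^2}{2(\eps-r_0)}\ge\frac{2L(r)^2}{g}\ge f(-r).
\]
So $Q$ is a supersolution, and $p_\rho(-r_0)\le Q(-r_0)=0$. The first display of the proof then gives $A(\rho)\le A(r_0)+z(r_0)$.

Finally, $A(s_M)\ge z(s_M)=B(s_M)$, while $B(\rho)\to\infty$ as $\rho\to\eps$. The last assertion follows by continuity.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:exact}}\label{app:exact}

The proof has five steps. We use freely the symmetry $(s,\phi,\delta)\mapsto(-s,-\phi,-\delta)$.

\step{First step} \emph{The time $\bar t$ is finite.} Before $\bar t$ we may assume $s>\eps/2$. Then $\phi$ is bounded on bounded intervals and $\dot s\le\gamma\phi$, so there is no finite escape. If $\bar t=\infty$, then $\dot\phi\le M-l(t)^2$ gives $\phi\to-\infty$. Hence $\dot s\le g\phi$ for large $t$, which contradicts $s>\eps/2$. From now on $t\ge\bar t$.

\step{Second step} \emph{Comparison with the worst-case curves.} Call \emph{rising arc} a piece of trajectory in whose interior $\phi>z(s)$. On it, $s$ is strictly increasing and $\phi=P(s)$, where $P$ is locally Lipschitz in the interior and $(P-z)P'=\dot\phi/\gamma\le f$ a.e. Thus $P$ is a subsolution for $s\le s_M$. For $s\ge s_M$, $P$ is decreasing and yields a supersolution of the reflected equation. Therefore
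\begin{equation}\label{eq:needB}
P(s_M)\ge B(\rho)\quad\text{if the arc joins $s=s_M$ to $s=\rho$}.
\end{equation}
For $G=\infty$, \eqref{eq:needB} follows directly from the monotonicity of $P$.

Let $\eta>0$ and $\rho\in[s_M,\eps)$. Call $t_1$ an \emph{$\eta$-time} if $|\phi(t_1)-z(s(t_1))|\le\eta$. Since $|\dot s|\ge g|\phi-z(s)|$, every closed interval of length $2\rho/(g\eta)$ on which $|s|\le\rho$ contains an $\eta$-time. We claim that, if $t_1$ is an $\eta$-time and $|s|\le\rho$ on $[t_1,t]$, then
\begin{equation}\label{eq:env}
\pm\phi(t)\le\max\{A(\rho),\pm z(s(t))\}+\eta.
\end{equation}

Take the upper sign and suppose that $\phi(t)>z(s(t))+\eta$. Let $t'\in[t_1,t)$ be the last time at which $\phi=z(s)+\eta$. The trajectory is a rising arc on $[t',t]$. We have $s(t')<s_M$, since otherwise $\phi-z(s)$ would decrease on $[t',t]$. At $s(t')$ one has $P\le p_\rho+\eta$. By Lemma~\ref{lem:comp}(a), $P\le p_\rho+\eta\le A(\rho)+\eta$ as long as $s\le s_M$, and $P$ decreases afterwards. This proves \eqref{eq:env}.

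\step{Third step} \emph{Confinement and a first uniform bound.} Let $\bar A=\sup A$, and choose $\eta_0>0$ such that $\bar t$ is an $\eta_0$-time. If $\phi>\bar A+\eta_0$, then \eqref{eq:env} gives $z(s)>\bar A\ge z(s_M)$, hence $s>s_M$ and $\dot\phi<0$. By symmetry,
\[
|\phi|\le\Phi_0:=\max\{|\phi(\bar t)|,\bar A+\eta_0\}
\]
as long as the trajectory exists. Moreover, $|s|$ decreases whenever $|z(s)|>\Phi_0$. The trajectory therefore stays in a compact subset of $(-\eps,\eps)\times\mathbb R$, which proves (i).

There is a $1$-time in $[\bar t,\bar t+2\eps/g]$. After it, $\phi\ge\bar A+2$ implies $z(s)\ge\phi-1$, and so
\[
\dot\phi\le-w(\phi),\qquad w(y):=L\big(z^{-1}(y-1)\big)^2-M.
\]
The function $w$ is positive and increasing on $[\bar A+2,\infty)$. Hence $|\phi|\le\bar A+2$ holds forever after a further time at most $\int dy/w(y)$, the integral being taken over $\bar A+2\le y\le\Phi_0$. If $\lambda$ is bounded, then $w(y)\ge(y-1)^2/(\eps\sup\lambda^2)-M$, and this time is bounded independently of $\Phi_0$.

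From then on, $|s|$ decreases at rate at least $g$ whenever $|z(s)|\ge\bar A+3$. After a further time $\eps/g$, we thus have $|s|\le\rho_0:=z^{-1}(\bar A+3)$ forever. Note that $\rho_0>\rho^*$, because $z(\rho^*)\le\nu^*\le\bar A$.

\step{Fourth step} \emph{Contraction.} Suppose that $|s|\le\rho$ for $t\ge t_0$. Let $s_M<\rho_2<\rho_1<\rho$ and $\eta>0$ satisfy
\begin{equation}\label{eq:stepcond}
A(\rho)+\eta<B(\rho_1),\qquad z(\rho_2)+\eta<z(\rho_1).
\end{equation}
We claim that $|s|<\rho_1$ for $t\ge t_0+\tau$, where
\begin{equation}\label{eq:steptime}
\tau=\frac{2\rho}{g\eta}+\frac{2\Phi}{L(\rho_2)^2-M},\qquad\Phi=\max\{A(\rho),z(\rho)\}+\eta.
\end{equation}

Pick an $\eta$-time $t_1\in[t_0,t_0+2\rho/(g\eta)]$. By \eqref{eq:env}, $|\phi|\le\Phi$ for $t\ge t_1$. While $|s|>\rho_2$, $\phi$ moves monotonically at speed greater than $L(\rho_2)^2-M$. So there is $t_2\in[t_1,t_0+\tau]$ with $|s(t_2)|\le\rho_2$.

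Suppose that there is a first time $t_3>t_2$ with $|s(t_3)|=\rho_1$, say $s(t_3)=\rho_1$. Then $\phi(t_3)\ge z(\rho_1)$. Let $t'\ge t_1$ be the smallest time such that $s_M<s<\rho_1$ on $(t',t_3)$. On this interval $\phi$ decreases, so $\phi>z(\rho_1)>z(s)$ and we have a rising arc. Two cases are possible.
\begin{itemize}
\item If $s(t')=s_M$, then \eqref{eq:needB} gives $\phi(t')\ge B(\rho_1)>A(\rho)+\eta$. This contradicts \eqref{eq:env}, since $z(s_M)\le A(\rho)$.
\item Otherwise $t'=t_1$. Then $s(t_1)\le s(t_2)\le\rho_2$, so $\phi(t_1)\ge z(\rho_1)>z(s(t_1))+\eta$. This contradicts the choice of $t_1$.
\end{itemize}
The claim is proved.

Now fix $\rho'\in(\rho^*,\rho_0)$. On $[\rho',\rho_0]$ one has $A<B$. By compactness, there are $\Delta,\eta>0$ with $\rho'-2\Delta>s_M$ such that \eqref{eq:stepcond} holds for every $\rho\in[\rho',\rho_0]$, with $\rho_1=\rho-\Delta$ and $\rho_2=\rho-2\Delta$. Finitely many applications of the claim give $|s|\le\rho'$ after a time that is independent of the trajectory.

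For any $\eta'>0$, \eqref{eq:env} then gives $|\phi|\le\max\{A(\rho'),z(\rho')\}+\eta'$ after a further time $2\eps/(g\eta')$. The maximum tends to $\nu^*$ as $\rho'\to\rho^*$. This proves (ii).

\step{Fifth step} \emph{The bounds are attained.} Suppose first that $\rho^*=s_M$, so that $\nu^*=z(s_M)$. If $s_M=0$, there is nothing to prove. Otherwise take $\gamma\equiv g$, $\dot\delta\equiv M$ and $s(0)=0$. If $\limsup|s|<s_M$, then $\phi\to\infty$, which is impossible. Also $\limsup|\phi|\ge z(\limsup|s|)$, by the first equation of \eqref{eq:loop}. Together with (ii), this gives both equalities.

Suppose now that $\rho^*>s_M$. The graphs of $p_{\rho^*}$ and $q_{\rho^*}$ meet at $(s_M,\nu^*)$, with $\nu^*>z(s_M)$. They form a curve from $(-\rho^*,-z(\rho^*))$ to $(\rho^*,z(\rho^*))$. Take $\dot\delta=M$ along this curve, with $\gamma=g$ for $s<s_M$ and $\gamma=G$ for $s>s_M$.

Near $s_M$, the quantity $\phi-z(s)$ is bounded below, and we define time by $dt=ds/(\gamma(\phi-z(s)))$. Away from $s_M$, $|f|$ is bounded below. There the proof of Lemma~\ref{lem:comp}(b) shows that $s$ is a Lipschitz function of $\phi$, with $ds/d\phi=(\phi-z(s))/f$ a.e., and we define time by $dt=d\phi/(\gamma f)$. In this way the curve is traversed in finite time by a solution of \eqref{eq:loop}.

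The curve and its symmetric image form a periodic orbit with $\max|s|=\rho^*$ and $\max|\phi|=\nu^*$. This orbit crosses $s=0$, so it is a trajectory of the full algorithm with $\bar t=0$. This proves (iii). \hfill$\blacksquare$

\section{Proofs of Theorems~\ref{th:factor}--\ref{th:lambda}}\label{app:factor}

We first prove three lemmas. For $p=p_\rho$ and $s<0$, the function $p_+^2$ vanishes where $p\le0$ and is locally Lipschitz where $p>0$. It is therefore Lipschitz, and a.e.
\begin{equation}\label{eq:square}
(p_+^2)'=\frac{2f\,p_+}{p_++|z|}\le2f.
\end{equation}
Writing $W(\rho)=p_\rho(-s_M)_+^2$, we deduce
\begin{equation}\label{eq:W}
W(\rho)\le\frac2g\int_{s_M}^\rho\big(M+L(r)^2\big)\,dr.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\Lambda=\max\{\lambda(s_M)^2,4/g\}$. Then $A(\rho)^2\le W(\rho)+\Lambda Ms_M$ for all $\rho\in[s_M,\eps)$.
\end{lemma}

\begin{IEEEproof}
For $r\in[0,s_M]$, set
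\[
x(r)=p_\rho(r),\qquad y(r)=p_\rho(-r)_+,\qquad D(r)=x^2-y^2-\Lambda Mr.
\]
Since $p_\rho(0)\ge0$, we have $D(0)=0$. For $0<r<s_M$ we have $z^2\le\Lambda L^2r\le\Lambda Mr$. On the open set where $D>0$, it follows that $x>z$ and $x>y$. So $D$ is locally Lipschitz there, and by \eqref{eq:pq} and \eqref{eq:square},
\[
\frac g2\,(x^2-y^2)'=\frac{(M-L^2)x}{x-z}+\frac{(M+L^2)y}{y+z}
=2M+z\,\frac{2Mz-M(x-y)-L^2(x+y)}{(x-z)(y+z)}.
\]
On the same set, the inequality of arithmetic and geometric means gives
\[
M(x-y)+L^2(x+y)\ge2L\sqrt{M(x^2-y^2)}\ge2ML\sqrt{\Lambda r}\ge2Mz.
\]
Hence $D'\le4M/g-\Lambda M\le0$ a.e. on $\{D>0\}$. This set is therefore empty, and $D(s_M)\le0$.
\end{IEEEproof}

Next we consider constant gains. For $a>0$, let $y_a$ be the solution on $[-1,0]$ of $(y+|s|^{1/2})y'=a/2$ with $y(-1)=-1$, and set $\kappa(a)=y_a(0)$. By scaling, for constants $k,h>0$, the solution of
\begin{equation}\label{eq:const}
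(y+k|s|^{1/2})\,y'=h\quad\text{on }[-\rho,0],\qquad y(-\rho)=-k\sqrt\rho,
\end{equation}
satisfies $y(0)=k\sqrt\rho\,\kappa(2h/k^2)$.

\begin{lemma}\label{lem:kappa}
Let $a_0=2/g_0$. The function $\kappa$ is nondecreasing, and $\kappa(a)-1$ has the sign of $a-a_0$. Moreover, $\kappa(a)\le a/a_0$ for $a\ge a_0$.
\end{lemma}

\begin{IEEEproof}
In the variable $x=-|s|^{1/2}$, the graph of $y_a$ is the orbit of $\dot x=y-x$, $\dot y=-ax$ issued from $(-1,-1)$, up to $x=0$. If $a\le1/4$, this orbit tends to the origin inside $x<0$, and $\kappa(a)=0$. Otherwise write $a=1/(4\cos^2\vartheta)$ with $\vartheta\in(0,\pi/2)$, and let $\omega=\frac12\tan\vartheta$. Then $x(t)=-e^{-t/2}\sin(\omega t+\vartheta)/\sin\vartheta$, which first vanishes at $\omega t=\pi-\vartheta$. Hence
\[
\kappa(a)=\frac{e^{-(\pi-\vartheta)\cot\vartheta}}{2\cos\vartheta}.
\]
This expression increases strictly from $0$ to $\infty$. It equals $1$ at $\vartheta_0$, that is, at $a=a_0$.

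Now let $\theta\ge1$ and $Q=\sqrt\theta\,(y_{a_0}+1)-1$. Then $Q(-1)=-1$ and $Q+|s|^{1/2}\ge\sqrt\theta\,(y_{a_0}+|s|^{1/2})$. So $Q$ is a supersolution for the parameter $\theta a_0$, and $\kappa(\theta a_0)\le2\sqrt\theta-1\le\theta$.
\end{IEEEproof}

\begin{lemma}\label{lem:freeze}
Let $\lambda\equiv1$, $\rho>s_M$ and $W(\rho)>0$. Then there is $k$ with $L(s_M)<k<L(\rho)$ such that
\[
W(\rho)\le(\rho-s_M)\,k^2\kappa(a)^2,\qquad a=\frac2g\Big(1+\frac M{k^2}\Big).
\]
\end{lemma}

\begin{IEEEproof}
The function $p_\rho$ vanishes at a unique point $-r_1$, with $s_M<r_1<\rho$. Put $k=L(r_1)$, and let $y$ solve \eqref{eq:const} with $h=(M+k^2)/g$. Below, $L$ stands for $L(|s|)$.

We first show that $y(-r_1)\ge0$. Otherwise $y<0$ on $[-\rho,-r_1]$, where $L\ge k$. The function $Q=Ly/k$ is then nondecreasing on this interval, with $Q'\ge Ly'/k$ a.e. Also $Q-z=(L/k)(y+k|s|^{1/2})\ge0$. Therefore
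\[
(Q-z)Q'\ge\frac{L^2}{k^2}\cdot\frac{M+k^2}{g}\ge\frac{M+L^2}{g}.
\]
Since $Q(-\rho)=z(-\rho)$, Lemma~\ref{lem:comp}(a) gives $0=p_\rho(-r_1)\le Q(-r_1)<0$, a contradiction.

On $[-r_1,-s_M]$ we thus have $y\ge0$ and $\sqrt M\le L\le k$. Hence $y-z\ge(L/k)(y+k|s|^{1/2})$, and
\[
(y-z)y'\ge\frac Lk\cdot\frac{M+k^2}{g}=\frac{M+L^2}{g}+\frac{(k-L)(kL-M)}{gk}\ge f.
\]
So $y$ is a supersolution there, and $p_\rho(-s_M)\le y(-s_M)$.

Finally, as in \eqref{eq:square}, $(y_+^2)'=2hy_+/(y_++k|s|^{1/2})$, which is nondecreasing in $s$. Thus $y_+^2$ is convex on $[-\rho,0]$ and vanishes at $-\rho$. It follows that
\[
y(-s_M)^2\le(1-s_M/\rho)\,y(0)^2=(\rho-s_M)\,k^2\kappa(a)^2.
\]
\end{IEEEproof}

We also record a lower bound. For $0<r\le s_M$ one has $\int_{-r}^rf=2Mr/g$. Lemma~\ref{lem:comp}(c) on $[-r,r]$ therefore gives, for every $\rho\in[s_M,\eps)$,
\begin{equation}\label{eq:lower}
A(\rho)\ge p_\rho(r)\ge2\sqrt{Mr/g}-z(r).
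\end{equation}

\subsection{Proof of Theorem~\ref{th:sliding}}

Assume \eqref{eq:sliding}. Then $s_M=0$, and Lemma~\ref{lem:kappa} gives $\kappa_0:=\kappa\big(2(b^2+M)/(gb^2)\big)<1$. Since $W=A^2$ here, Lemma~\ref{lem:freeze} gives $A(\rho)\le\kappa_0z(\rho)$ for all $\rho$. Hence $\rho^*=0$.

Fix $\theta\in(\kappa_0,1)$ and $0<\mu<b\min\{\theta-\kappa_0,\theta/2\}$. We have $B\ge z$, and $z(\rho)\sim b\sqrt\rho$ as $\rho\to0$. So \eqref{eq:stepcond} holds for all small $\rho$ with
\[
\rho_1=\theta^2\rho,\qquad\rho_2=\rho_1/4,\qquad\eta=\mu\sqrt\rho.
\]
As $b^2>M$, the time \eqref{eq:steptime} is $O(\sqrt\rho)$. By Theorem~\ref{th:exact}(ii), a small bound on $|s|$ is reached in fixed time. The successive reductions by the factor $\theta^2$ then take a bounded total time. After it $s\equiv0$, and so $\phi\equiv0$ by \eqref{eq:loop}.

For the converse, if $b^2<M$, then $\rho^*\ge s_M>0$. Suppose that $b^2\ge M$ and $gb^2<g_0(b^2+M)$, which forces $b>0$. Then $s_M=0$, and $p_\rho$ is a supersolution of \eqref{eq:const} with $k=L(\rho)$ and $h=(b^2+M)/g$. Hence, for some small $\rho>0$,
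\[
A(\rho)\ge z(\rho)\,\kappa\Big(\frac{2(b^2+M)}{gL(\rho)^2}\Big)>z(\rho).
\]
Now $A$ does not depend on $G$, and $B(\rho)\to z(\rho)$ as $G\to\infty$ by \eqref{eq:B}. So $\rho^*\ge\rho$ for large $G$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:factor}}

Here $\Lambda=c(g)$ and $z(r)^2=rL(r)^2$. Write $\rho=\rho^*$.

(i) Since $B\ge z$ and $A$ is nondecreasing and independent of $G$, both $\rho^*$ and $\nu^*$ are largest for $G=\infty$. In that case $\nu^*=z(\rho^*)$, so it suffices to bound $L(\rho)^2$.

The bound is clear if $\rho=s_M$ or if $L(\rho)^2\le c(g)M$. Otherwise, Lemma~\ref{lem:pair} and $A(\rho)^2\ge\rho L(\rho)^2$ give
\[
W(\rho)\ge(\rho-s_M)L(\rho)^2>0.
\]
Take $k$ and $a$ from Lemma~\ref{lem:freeze}, and set
\[
R=\frac{L(\rho)^2}{k^2}>1,\qquad m=\frac M{k^2}\le1,\qquad a_1=\frac2g\Big(1+\frac M{L(\rho)^2}\Big).
\]
Then $\kappa(a)\ge\sqrt R>1$. By Lemma~\ref{lem:kappa}, $a>a_0$ and $a/a_0\ge\kappa(a)\ge\sqrt R$. On the other hand,
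\[
\frac a{a_1}=\frac{1+m}{1+m/R}\le\frac{2R}{R+1}<\sqrt R.
\]
Therefore $a_1>a_0$, that is, $1+M/L(\rho)^2>g/g_0$. This gives $L(\rho)^2<Mg_0/(g-g_0)$. Since $C(g)=\max\{c(g),g_0/(g-g_0)\}$ for $g>g_0$, the bound on the gain follows. Finally, either $\bar\rho=0$ or $z(\bar\rho)^2=\bar\rho\,C(g)M$, which gives the last inequality.

(ii) Combine $A(\rho)=B(\rho)$ with Lemma~\ref{lem:pair}, \eqref{eq:W} and the lower bound in \eqref{eq:B}. For all $g$ and $G$ we obtain
\begin{equation}\label{eq:master}
\rho L(\rho)^2\le c(g)M\rho+2\Big(\frac1g-\frac1G\Big)I(\rho).
\end{equation}
If $G=g$, then either $\rho=0$ or $L(\rho)^2\le c(g)M$.

(iii) As $M\to\infty$, both $s_M$ and $\rho$ tend to $\eps$. Hence $I(\rho)\le(\eps-s_M)L(\rho)^2=o(L(\rho)^2)$. By \eqref{eq:master}, $\limsup L(\rho)^2/M\le c(g)$. By \eqref{eq:B}, $\nu^*\sim\sqrt\eps\,L(\rho)$.

Conversely, $L(\rho)^2\ge M$. Moreover, \eqref{eq:lower} gives $\liminf(\nu^*)^2/M\ge4r/g$ for every fixed $r<\eps$. Letting $r\to\eps$ proves both limits.

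(iv) If $C<c(g)$, use (iii) with $G=g$. Otherwise, $C<C(g)$ implies $g/g_0<1+1/C$. Take $M=b^2/C$, so that $gb^2<g_0(b^2+M)$. By Theorem~\ref{th:sliding}, $\rho^*>0$ for large finite $G$. Then $L(\rho^*)^2>b^2=\max\{b^2,CM\}$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:lambda}}

Let $\rho>\max\{s_M,r_g\}$. Then $4/g\le\Lambda\le\lambda(\rho)^2$ and $M<L(\rho)^2$. By Lemma~\ref{lem:pair} and \eqref{eq:W},
\[
A(\rho)^2\le\lambda(\rho)^2\Big(\frac12\int_{s_M}^\rho\big(M+L(r)^2\big)\,dr+Ms_M\Big)<\lambda(\rho)^2L(\rho)^2\rho\le B(\rho)^2.
\]
Hence $\rho^*\le\max\{s_M,r_g\}$, which is the first assertion.

If $M>b^2$, then $z(s_M)=\lambda(s_M)\sqrt{Ms_M}>0$. If also $g\lambda(s_M)^2<1$, then \eqref{eq:lower} with $r=s_M$ gives $A(s_M)>z(s_M)=B(s_M)$. Since $A(\rho^*)=B(\rho^*)$, we conclude that $\rho^*>s_M$, that is, $L(\rho^*)^2>M$. \hfill$\blacksquare$

\end{document}
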